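\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\large\bf SUMS OF TWO NILPOTENT RINGS AND THE\\[1mm]
DEGREE OF THEIR POLYNOMIAL IDENTITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
The theorems of Kegel and K\k{e}pczyk, by which a sum of two nilpotent rings is
nilpotent and a sum of two PI rings is PI, are shown to admit no polynomial bounds.
Over any field we construct algebras $R=A\oplus B$ with $A^d=B^d=0$ whose nilpotency
index, and whose least degree of an identity, grow faster than every power of $d$. It
follows that the exponent of a product of two finite $p$-groups is not polynomially
bounded by the exponents of the factors.
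\end{abstract}

\section{Introduction}

The study of rings $R=A+B$ which are the sum of two subrings goes back to Kegel
\cite{Ke}, who proved that $R$ is nilpotent whenever $A$ and $B$ are. Neither summand
is assumed to be an ideal. When the sum is direct each of them acts on the other, and
$R$ is the bicrossed product of a matched pair. A product such as $ba$ can be
rewritten as $a'+b'$, but its length is lost in the process, and this makes
quantitative statements difficult.

Kegel's theorem was followed by similar results for other polynomial identities.
Bahturin and Giambruno \cite{BG} showed that a sum of two commutative rings satisfies
an identity. K\k{e}pczyk and Puczy{\l}owski \cite{KP} proved that a sum of two nil
rings of bounded index is nil of bounded index. The general question, raised by Beidar
and Mikhalev \cite{BM}, was answered by K\k{e}pczyk \cite{Kp}: a sum of two PI rings is
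always a PI ring.

These theorems leave open how large the index, or the degree of the identity, has to
be. The proof in \cite{Kp} is structural. The explicit estimates of Felzenszwalb,
Giambruno and Leal \cite{FGL} need additional hypotheses and are far from polynomial.
Even for $A^d=B^e=0$, the usual induction yields only an exponential bound for the
nilpotency index of $R$ (see the Appendix). In contrast, when the decomposition comes
from a ${\mathbb Z}$-grading of $R$, the Erd\H{o}s--Szekeres theorem \cite{ES} gives
$R^{de}=0$, and we know of no example in the literature that exceeds this quadratic
value. Is there a polynomial bound in general?

We prove that there is none. For every field and every $d\ge2$ we find a
finite-dimensional algebra $R=A\oplus B$ with $A^d=B^d=0$ which satisfies no polynomial
identity of degree less than
\begin{equation}
d^{\,g(d)},\qquad
g(d)=\frac1{13}\Big(\frac32\Big)^{\sqrt{2\log_2\log_2 d}}\longrightarrow\infty .
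\label{g}
\end{equation}
This excludes a polynomial bound in each of the theorems of \cite{Ke,KP,Kp}. The
algebras act on a graded vector space, with $A$ raising and $B$ lowering the degree.
Two such algebras can be composed so that their indices multiply while the indices of
the summands are controlled additively. The composite needs many more degrees to
represent it. Our main step is a change of representation which makes it possible to
recover this loss and to repeat the construction.

Section 2 fixes the notation and introduces the graded representations. The
composition is described in Section 3, and the change of representation and the main
theorem in Section 4. Polynomial identities are treated in Section 5 and finite
$p$-groups in Section 6. The last section states what remains open.

\section{Sums of nilpotent algebras and graded representations}

\subsection{The index of a sum}

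We fix an arbitrary field $K$. Algebras are associative and need not have a unit. The
{\it index} $\ind R$ of a nilpotent algebra is the least $n\ge1$ with $R^n=0$. We write
$T_m$ for the algebra of strictly upper triangular $m\times m$ matrices, so that
$\ind T_m=m$.

Let $N(d,e)$ be the largest index of a $K$-algebra $R=A+B$, where $A$ and $B$ are
subalgebras with $A^d=B^e=0$. Then
\begin{equation}
de\ \le\ N(d,e)\ \le\ \binom{d+e}{d}-1 .
\label{known}
\end{equation}
The upper bound is recalled in the Appendix. For the lower one, take a sequence
$h_1,\dots,h_{de}$ of distinct integers made of $d$ decreasing blocks of length $e$,
each block lying above the previous one. In $T_{de}$, let $A$ be spanned by the matrix
units $e_{ij}$ with $h_i<h_j$, and $B$ by the remaining ones. Then $A^d=B^e=0$.

Examples of this kind cannot give more. Suppose that $R$ is ${\mathbb Z}$-graded, with
$A=R_{>0}$ and $B=R_{\le0}$, and consider a product of $de$ homogeneous elements. By
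\cite{ES}, the $de+1$ partial sums of their degrees contain an increasing subsequence
with $d+1$ terms or a non-increasing one with $e+1$ terms. The product therefore
vanishes. For this reason we shall grade the space on which $R$ acts, without asking
that $R$ be spanned by homogeneous operators.

\subsection{Split algebras of operators}

A {\it graded space of width $r$} is a non-zero finite-dimensional space
$V=V_0\oplus\dots\oplus V_{r-1}$; some of the $V_i$ may vanish. Symbols such as
$V_{>i}$ or $V_{\le i}$ denote the corresponding partial sums. We have
\begin{equation}
\End V=E_+(V)\oplus E_0(V)\oplus E_-(V),
\end{equation}
where the three summands consist of the operators sending each $V_i$ into $V_{>i}$,
$V_i$ and $V_{<i}$ respectively. We call a subalgebra $R\subset\End V$ {\it split of
width $r$} if
\begin{equation}
R=R_+\oplus R_-,\qquad R_\pm=R\cap E_\pm(V).
\end{equation}
If a subalgebra $R$ is the sum of a subspace of $E_+(V)$ and a subspace of $E_-(V)$,
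then it is split, and these two subspaces are $R_+$ and $R_-$.

The $R_\pm$ are subalgebras with $R_\pm^{\,r}=0$, so a split algebra is nilpotent by
(\ref{known}). Let $\nu(r)$ be the largest index of a split algebra of width $r$. This
function is non-decreasing, and
\begin{equation}
r\le\nu(r)\le N(r,r).
\label{nu}
\end{equation}
The first inequality is given by $R=E_+(V)$ with all the $V_i$ one-dimensional.

Smaller indices also occur. If $S\subset\End X$ is split of width $t$ and
$1\le m\le\ind S$, then $S\otimes T_m$ is split on $X\otimes K^m$, where $K^m$ is placed
in degree zero, and its index is $m$. Hence {\it for every integer $1\le m\le\nu(t)$
there is a split algebra of width $t$ and index exactly $m$}.

The following example shows how cancellations make $\nu(r)$ larger than $r$. Let $V$
have the basis $u_0,v_1,v_2,w_0,w_1,z_2$, where the subscript is the degree, and put
\begin{equation}
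\begin{array}{l}
a:\ u_0\mapsto v_1+v_2,\\[1mm]
b:\ v_1\mapsto w_0,\quad v_2\mapsto w_1-w_0,\\[1mm]
c:\ w_0\mapsto z_2,\quad w_1\mapsto z_2 ,
\end{array}
\label{small}
\end{equation}
all other basis vectors being sent to zero. The only non-zero products are
$ba:u_0\mapsto w_1$, $cb:v_1\mapsto z_2$ and $cba:u_0\mapsto z_2$. The operator $b$
lowers the degree and the other five raise it. They span a split algebra of width 3
and index 4.

\section{Composite algebras}

Let $R\subset\End U$ and $S\subset\End X$ be nilpotent algebras of operators on
non-zero finite-dimensional spaces, of indices $n$ and $m$. Let $Y$ be an $R$-module
containing $U$ as a direct summand. Thus there are module maps
\begin{equation}
\alpha:U\to Y,\qquad \pi:Y\to U,\qquad \pi\alpha=1 .
\end{equation}
We denote the elements of $R$ and their images in $\End Y$ by the same letters. The
space $M=\{\alpha\varphi\pi:\varphi\in\End U\}$ is closed under products and under
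multiplication by $R$ on either side. Therefore
\begin{equation}
R\otimes1+M\otimes S\ \subset\ \End(Y\otimes X)
\label{comp}
\end{equation}
is a subalgebra, which we call a {\it composite} of $R$ and $S$.

\medskip\noindent
{\bf Lemma 1}. {\it The composite (\ref{comp}) has index at least $nm$.}

\medskip\noindent
{\sl Proof}: Let $w\in\End U$ be a non-zero product of $n-1$ elements of $R$, and let
$s_1\cdots s_{m-1}\ne0$ with $s_i\in S$ (empty products are the identity). Choose
$\varphi\in\End U$ with $w\varphi w=w$. The operator
$$
(w\otimes1)\prod_{i=1}^{m-1}\big[(\alpha\varphi\pi\otimes s_i)(w\otimes1)\big]
$$
is a product of $m(n-1)+m-1=nm-1$ elements of (\ref{comp}). Multiplying it by
$\pi\otimes1$ on the left and by $\alpha\otimes1$ on the right gives
$w\otimes s_1\cdots s_{m-1}\neq0$. \hfill$\square$

\medskip
We shall grade composites in two ways. In the first, $Y=U$ and the degree in this
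factor takes precedence over the degree in $X$.

Let $R\subset\End V$ be split of width $r$ and index $n$, and let $S\subset\End X$ be
split of width $t$ and index $m$. Put
\begin{equation}
G=R\otimes1+\End V\otimes S ,
\end{equation}
and give $V_i\otimes X_j$ the degree $ti+j$. Then $V\otimes X$ has width $rt$. An
operator on $X$ changes $j$ by at most $t-1$, so $E_\pm(V)\otimes\End X$ lies in
$E_\pm(V\otimes X)$. Hence $G$ is split, with
\begin{equation}
G_\pm=R_\pm\otimes1\;+\;E_\pm(V)\otimes S\;+\;E_0(V)\otimes S_\pm .
\label{Gpm}
\end{equation}
Fix the sign, and consider a non-zero product of elementary tensors taken from these
three summands. Its component in $\End V$ shows that at most $r-1$ factors come from
the first two. Its component in $\End X$ shows that at most $m-1$ come from the third,
because $S^m=0$. Together with Lemma 1 this proves

\medskip\noindent
{\bf Lemma 2}. {\it The algebra $G$ is split of width $rt$, and}
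\begin{equation}
\ind G\ge nm,\qquad G_+^{\,r+m-1}=G_-^{\,r+m-1}=0 .
\label{glue}
\end{equation}

\medskip
In particular
\begin{equation}
\nu(rt)\ge\nu(r)\,\nu(t).
\label{super}
\end{equation}
This inequality alone produces no growth beyond a fixed power. The additional
information in (\ref{glue}) is that, for $m\le r$, the summands $G_\pm$ have index
below $2r$, although the width is $rt$.

\section{Regrading and the growth of $N(d,d)$}

Let now $G\subset\End U$ be any split algebra of width $\rho$, and let $\delta\ge1$
satisfy $G_+^\delta=G_-^\delta=0$. We want to form a composite of $G$ in which the
degree in $X$ takes precedence. With $Y=U$, every degree of $X$ would cost $\rho$
degrees of $Y\otimes X$. We shall find a graded module $Y$ in which $\alpha$ and $\pi$
involve only $3\delta$ consecutive degrees, so that the cost drops to $3\delta$.

Since $G_\pm^\delta=0$, there are two decompositions
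\begin{equation}
U=\bigoplus_{i=0}^{\delta-1}P_i=\bigoplus_{i=0}^{\delta-1}Q_i,\qquad
G_+P_i\subset P_{>i},\qquad G_-Q_i\subset Q_{<i}.
\label{PQ}
\end{equation}
They are obtained by choosing complements in the chains $U\supset G_\pm U\supset
G_\pm^2U\supset\cdots$, and need not be related to each other or to the grading of $U$.

Let $Z=\bigoplus_{c=1}^{\rho+1}U\otimes e_c$ be the direct sum of $\rho+1$ copies of the
module $U$, and give $U_i\otimes e_c$ the degree $i+c$. The degrees of $Z$ lie between
$1$ and $2\rho$; they are raised by $G_+$ and lowered by $G_-$. The map
$\sigma:Z\to U$, $u\otimes e_c\mapsto u$, is $G$-linear and restricts to isomorphisms
\begin{equation}
\sigma:Z_k\ \xrightarrow{\ \sim\ }\ U_{<k},\qquad 0\le k\le\rho+1 .
\label{sigma}
\end{equation}
In particular it maps each of $Z_\rho$ and $Z_{\rho+1}$ isomorphically onto $U$. For
these two values of $k$ and a subspace $C\subset U$ we set
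$Z_k[C]=\{z\in Z_k:\sigma z\in C\}$.

The module we need is
\begin{equation}
Y=U\oplus U\oplus Z .
\end{equation}
It comes with the $G$-linear injections
\begin{equation}
\begin{array}{c}
\alpha u=(u,0,0),\qquad \beta u=(u,u,0),\qquad \gamma u=(0,u,0),\\[1mm]
\zeta z=(0,0,z),\qquad \eta z=(0,\sigma z,z),
\end{array}
\end{equation}
and with the $G$-linear projection $\pi(x,y,z)=x$, for which $\pi\alpha=1$. Its grading
will be read from the following list of pairs of subspaces $(F,L)$:
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
 & F & L\\ \hline
{\rm I}_k & \alpha U+\gamma U_{\ge k}+\eta Z_k+\eta Z_{>k}
          & \zeta Z_{\le k}\\
{\rm II}_i & \alpha U+\eta Z_\rho[Q_{\ge i}]+\eta Z_{>\rho}
          & \beta Q_{<i}+\zeta Z_{\le\rho}\\
{\rm III}_i & \alpha P_{\ge i}+\eta Z_{>\rho}
          & \beta U+\zeta Z_{\rho+1}[P_{<i}]+\zeta Z_{\le\rho}\\
{\rm IV}_i & \eta Z_{\rho+1}[Q_{\ge i}]+\eta Z_{>\rho+1}
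          & \alpha Q_{<i}+\beta U+\zeta Z_{\le\rho+1}\\
{\rm V}_k & \eta Z_{>k}
          & \alpha U+\beta U+\zeta Z_{\le k}
\end{array}
\label{table}
\end{equation}
Here $0\le k\le\rho$ in row I, $0\le i\le\delta$ in rows II, III and IV, and
$\rho+1\le k\le2\rho$ in row V. The last pair of each row is the first pair of the next:
$$
{\rm I}_\rho={\rm II}_0,\qquad {\rm II}_\delta={\rm III}_0,\qquad
{\rm III}_\delta={\rm IV}_0,\qquad {\rm IV}_\delta={\rm V}_{\rho+1}.
$$
Reading the rows in order, and counting these four pairs once each, we obtain a
sequence $(F_j,L_j)$, $0\le j\le 2\rho-1+3\delta$. It starts at $(Y,0)$ and ends at
$(0,Y)$. The $F_j$ decrease and the $L_j$ increase.

\medskip\noindent
{\bf Lemma 3}. {\it The spaces $Y_j=F_j\cap L_{j+1}$ form a grading of $Y$ of width
$2\rho-1+3\delta$, for which $G_\pm$ acts by elements of $E_\pm(Y)$. Moreover,}
\begin{equation}
\alpha U\subset\bigoplus_{\rho\le j<\rho+3\delta}Y_j,\qquad
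\pi\,Y_{<\rho}=\pi\,Y_{\ge\rho+3\delta}=0 .
\label{window}
\end{equation}

\medskip\noindent
{\sl Proof}: 1) {\it Each pair satisfies $Y=F\oplus L$.} For every $k$, the space
$W_k=\zeta Z_{\le k}\oplus\eta Z_{>k}$ projects isomorphically onto $Z$. It is thus a
complement of $U\oplus U$, and we identify $Y/W_k$ with $U\oplus U$. Since
$\eta z-\zeta z=\gamma\sigma z$, in this quotient we have
$$
\eta z\equiv(0,\sigma z)\quad(z\in Z_k),\qquad
\zeta z\equiv(0,-\sigma z)\quad(z\in Z_{k+1}).
$$
The two summands of $W_k$ appear in each row of (\ref{table}), with $k=\rho$ in rows II
and III and $k=\rho+1$ in row IV. By (\ref{sigma}), each of the other summands in the
row maps injectively to $U\oplus U$. Writing $\diag C=\{(u,u):u\in C\}$, their images are
$$
\begin{array}{llll}
{\rm I}: & (U,0), & (0,U_{\ge k}), & (0,U_{<k});\\
{\rm II}: & (U,0), & (0,Q_{\ge i}), & \diag Q_{<i};\\
{\rm III}: & (P_{\ge i},0), & \diag U, & (0,P_{<i});\\
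{\rm IV}: & (0,Q_{\ge i}), & (Q_{<i},0), & \diag U;\\
{\rm V}: & (U,0), & \diag U. &
\end{array}
$$
Each line is a direct decomposition of $U\oplus U$. For I and II this is seen modulo
$(U,0)$, and for the others modulo $\diag U$. Hence $Y=F\oplus L$.

\medskip\noindent
2) {\it The grading.} From $F_{j+1}\subset F_j$ and $Y=F_{j+1}\oplus L_{j+1}$ we get
$F_j=F_{j+1}\oplus Y_j$. In the same way $L_{j+1}=L_j\oplus Y_j$. Therefore
$Y=\bigoplus Y_j$, with $F_j=Y_{\ge j}$ and $L_j=Y_{<j}$.

\medskip\noindent
3) {\it The action.} We have to check that $G_+F_j\subset F_{j+1}$ and
$G_-L_{j+1}\subset L_j$. Two consecutive pairs always lie in a common row, and the five
injections are $G$-linear. In rows I and V the inclusions follow from the gradings of
$U$ and $Z$. For the step from $i$ to $i+1$ in the other rows, (\ref{PQ}) and the
grading of $Z$ give
$$
\begin{array}{lll}
{\rm II}: & G_+F_j\subset\alpha U+\eta Z_{>\rho},
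          & G_-L_{j+1}\subset\beta Q_{<i}+\zeta Z_{\le\rho};\\[1mm]
{\rm III}: & G_+F_j\subset\alpha P_{>i}+\eta Z_{>\rho},
          & G_-L_{j+1}\subset\beta U+\zeta Z_{\le\rho};\\[1mm]
{\rm IV}: & G_+F_j\subset\eta Z_{>\rho+1},
          & G_-L_{j+1}\subset\alpha Q_{<i}+\beta U+\zeta Z_{\le\rho+1}.
\end{array}
$$
In each case the right-hand sides lie in $F_{j+1}$ and $L_j$ respectively.

\medskip\noindent
4) {\it The maps $\alpha$ and $\pi$.} The pair with $j=\rho$ is ${\rm II}_0$, and the
pair with $j=\rho+3\delta$ is ${\rm IV}_\delta$. Thus
$\alpha U\subset F_\rho\cap L_{\rho+3\delta}$. Also $L_\rho\subset\zeta Z$ and
$F_{\rho+3\delta}\subset\eta Z$, and $\pi$ vanishes on both. This is (\ref{window}).
\hfill$\square$

\medskip
Let $S\subset\End X$ be split of width $t$ and index $m$, and form the composite
\begin{equation}
H=G\otimes1+M\otimes S\subset\End(Y\otimes X),\qquad M=\alpha\,(\End U)\,\pi .
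\end{equation}
Give $Y_j\otimes X_l$ the degree $j+3\delta l$, so that $Y\otimes X$ has width
$2\rho-1+3\delta t$. By (\ref{window}), an element of $M$ changes $j$ by at most
$3\delta-1$ in either direction. Hence $M\otimes S_\pm\subset E_\pm(Y\otimes X)$. The
same inclusion holds for $G_\pm\otimes1$, so $H$ is split. Lemma 1 now gives
\begin{equation}
\nu(2\rho-1+3\delta t)\ \ge\ m\,\ind G\qquad\hbox{for }1\le m\le\nu(t).
\label{subst}
\end{equation}
The width $\rho$ of $G$ is no longer multiplied by $t$. Combining (\ref{subst}) with
Lemma 2 leads to our main result.

\bigskip\noindent
{\bf Theorem}. {\it Let $K$ be any field and $d\ge2$. There is a finite-dimensional
$K$-algebra $R=A\oplus B$, with subalgebras $A$ and $B$ satisfying $A^d=B^d=0$, whose
nilpotency index is at least $d^{\,g(d)}$, where $g$ is given by (\ref{g}). In
particular, $N(d,d)$ grows faster than any power of $d$.}

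\medskip\noindent
{\sl Proof}: It suffices to show that $\nu(d)\ge d^{\,g(d)}$.

Let $r,t,m$ be positive integers with $m\le r$ and $m\le\nu(t)$. Apply Lemma 2 to a
split algebra of width $r$ and index $\nu(r)$, and to one of width $t$ and index
exactly $m$. The resulting $G$ has width $\rho=rt$ and index at least $m\,\nu(r)$, and
we may take $\delta=2r$. Then $2\rho-1+3\delta t\le8rt$, and (\ref{subst}) becomes
\begin{equation}
\nu(8rt)\ \ge\ m^2\,\nu(r)\qquad\hbox{for } m\le\min\{r,\nu(t)\}.
\label{rec}
\end{equation}

Suppose that $\nu(2^a)\ge2^b$ for positive integers $a,b$. Take $t=2^a$ and $m=2^b$, and
apply (\ref{rec}) $j$ times, beginning with $r=2^b$. This gives
\begin{equation}
\nu\big(2^{\,b+j(a+3)}\big)\ \ge\ 2^{\,2jb}.
\label{iter}
\end{equation}
For large $j$ the ratio $b/a$ of the exponents is thus almost doubled. To obtain
(\ref{g}), define
\begin{equation}
a_0=b_0=16,\qquad a_{k+1}=16\cdot2^k a_k,\qquad b_{k+1}=24\cdot2^k b_k ,
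\end{equation}
so that
\begin{equation}
b_k=(3/2)^k a_k,\qquad 2\log_2a_k=k^2+7k+8 .
\end{equation}
We claim that $\nu(2^{a_k})\ge2^{b_k}$ for all $k$. For $k=0$ this is (\ref{nu}). For
the inductive step use (\ref{iter}) with $j=12\cdot2^k$. Then $2jb_k=b_{k+1}$ and, since
$a_k\ge12$,
$$
b_k+j(a_k+3)\ \le\ 2^ka_k+15\cdot2^ka_k=a_{k+1}.
$$
The claim follows because $\nu$ is non-decreasing.

Let $d\ge2^{16}$, and let $k$ be the largest integer with $a_k\le\log_2d$. The integer
$q=\lfloor(\log_2d)/a_k\rfloor$ is at least $(\log_2d)/(2a_k)$. By (\ref{super}),
$$
\nu(d)\ \ge\ \nu(2^{a_k})^q\ \ge\ 2^{\,qb_k}\ \ge\ d^{\,(3/2)^k/2}.
$$
The maximality of $k$ gives $2\log_2\log_2d<k^2+9k+16<(k+9/2)^2$. As
$2\,(3/2)^{9/2}<13$, we conclude that $(3/2)^k/2\ge g(d)$. Finally, for
$2\le d<2^{16}$ we have $g(d)<1$, and (\ref{nu}) is enough. \hfill$\square$

\section{Applications}

The theorem concerns the identity $x_1\cdots x_n=0$, but it extends to all identities
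on passing to matrices. Let $R=A\oplus B$ be as in the theorem, put $n=\ind R$, and
choose $r_1,\dots,r_{n-1}\in R$ with $r_1\cdots r_{n-1}\ne0$. The algebra
\begin{equation}
\widetilde R=M_n(R)=M_n(A)\oplus M_n(B)
\label{mat}
\end{equation}
has index $n$, and both summands satisfy $x_1\cdots x_d=0$. Consider its elements
\begin{equation}
y_i=r_i\,e_{i,i+1},\qquad i=1,\dots,n-1 .
\label{stair}
\end{equation}

\medskip\noindent
1) {\it Sums of two PI rings.} We use the familiar staircase argument ({\it cf.}
\cite{AL}). Suppose that $\widetilde R$ satisfies a non-zero identity of degree less
than $n$. By linearisation it satisfies a multilinear one of some degree $k<n$, and
after renaming the variables the coefficient of $x_1\cdots x_k$ is non-zero. Substitute
$x_i=y_i$. Every other monomial vanishes, whereas
$y_1\cdots y_k=r_1\cdots r_k\,e_{1,k+1}\ne0$, a contradiction. We have proved

\medskip\noindent
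{\bf Corollary 1}. {\it Over any field and for any $d\ge2$, there is a
finite-dimensional algebra which is the sum of two subalgebras satisfying
$x_1\cdots x_d=0$, and which satisfies no non-zero polynomial identity of degree less
than $d^{\,g(d)}$. The degree of the identity in K\k{e}pczyk's theorem is therefore not
bounded by any polynomial in the degrees of the identities of the summands.}

\medskip\noindent
2) {\it Sums of two nil rings.} Both summands of (\ref{mat}) satisfy $x^d=0$. However,
the element $y=y_1+\dots+y_{n-1}$ has
\begin{equation}
y^{n-1}=r_1\cdots r_{n-1}\,e_{1n}\ne0 .
\label{nil}
\end{equation}
Thus the nil index in the theorem of \cite{KP} has no polynomial bound either.

\medskip\noindent
3) {\it Lie algebras.} Under the commutator, $\widetilde R$ is the sum of two nilpotent
Lie subalgebras of class less than $d$. A non-zero Lie polynomial expands to a non-zero
associative polynomial of the same degree. Hence this Lie algebra satisfies no non-zero
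Lie identity of degree less than $d^{\,g(d)}$.

\medskip\noindent
4) {\it A small example.} The estimate (\ref{g}) is informative only for very large
$d$, but the value $de$ in (\ref{known}) is exceeded much earlier. In Lemma 2 take for
$R$ the algebra (\ref{small}), and for $S$ the algebra $E_+(K^m)\cong T_m$, where $K^m$
has one-dimensional components. Since $S_-=0$, formula (\ref{Gpm}) shows that $G_-^3=0$,
while $G_+^{m+2}=0$. Therefore
\begin{equation}
N(m+2,3)\ge4m .
\end{equation}
For $m=7$ we obtain an algebra $G=G_+\oplus G_-$ of $42\times42$ matrices with
\begin{equation}
G_+^9=0,\qquad G_-^3=0,\qquad G^{27}\neq0 .
\label{27}
\end{equation}

\section{The group version: exponents of products of $p$-groups}

Howlett \cite{Ho} proved that the exponent of a finite product of two abelian groups
divides the product of their exponents; see \cite{Li} for recent work on exponents of
factorised groups. The algebras above show that no estimate of this form survives when
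commutativity is dropped.

Take $K={\mathbb F}_p$ and $d=p^k$ with $k\ge1$ in (\ref{mat}), and consider the finite
$p$-groups
\begin{equation}
\Gamma=1+M_n(R),\qquad \Gamma_A=1+M_n(A),\qquad \Gamma_B=1+M_n(B).
\end{equation}
Since the sum (\ref{mat}) is direct, $\Gamma_A\cap\Gamma_B=1$ and
$|\Gamma|=|\Gamma_A|\,|\Gamma_B|$. Hence $\Gamma=\Gamma_A\Gamma_B$. In characteristic
$p$ we have $(1+x)^{p^j}=1+x^{p^j}$. It follows that the exponents of $\Gamma_A$ and
$\Gamma_B$ divide $p^k$ and, by (\ref{nil}), that $1+y$ has order at least $n$. This
gives

\medskip\noindent
{\bf Corollary 2}. {\it For every prime $p$ and every $k\ge1$, there is a finite
$p$-group of exponent at least $p^{\,k\,g(p^k)}$ which is the product of two subgroups
with trivial intersection and exponents dividing $p^k$. Consequently there is no
constant $c$ such that}
$$
\exp\Gamma\le(\exp\Gamma_A\cdot\exp\Gamma_B)^c
$$
{\it for all finite $p$-groups $\Gamma=\Gamma_A\Gamma_B$.}

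\medskip
The same argument applied to (\ref{27}) over ${\mathbb F}_3$ gives a group of exponent
at least 81 whose two factors have exponents dividing 9 and 3.

\section{Conclusions}

Nilpotency, the nil property with bounded index and the existence of a polynomial
identity all pass from two subrings to their sum. In none of the three cases is the
passage polynomially bounded, even for direct sums of finite-dimensional nilpotent
algebras. The reason is the recursion (\ref{rec}). It uses the same auxiliary algebra
twice, and so gains the square of its index, while the width is multiplied only once by
the width of that algebra and by a constant.

We have not determined the actual order of growth. Our results give
$$
d^{\,g(d)}\ \le\ N(d,d)\ <\ 4^d ,
$$
and we do not know whether $N(d,d)$ is exponential. The lower bound is limited by the
condition $m\le r$ in (\ref{rec}). For groups, Corollary 2 rules out a polynomial bound,
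but does not decide whether the exponent of a finite product is bounded by some
function of the exponents of its factors.

\section*{Appendix: The upper bound}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

For completeness we include the standard inductive proof of Kegel's theorem \cite{Ke},
keeping track of the index. Clearly $N(1,e)=e$ and $N(d,1)=d$. Let $d,e\ge2$ and
$R=A+B$ with $A^d=B^e=0$. Denote by $I$ and $J$ the ideals of $R$ generated by
$A^{d-1}$ and $B^{e-1}$. From
\begin{equation}
A^{d-1}RB^{e-1}=A^dB^{e-1}+A^{d-1}B^e=0
\end{equation}
we get $IRJ=0$. The induction hypothesis, applied to $R/I$ and $R/J$, gives
$R^{N(d-1,e)}\subset I$ and $R^{N(d,e-1)}\subset J$. Therefore
\begin{equation}
N(d,e)+1\ \le\ \big(N(d-1,e)+1\big)+\big(N(d,e-1)+1\big),
\end{equation}
and the upper bound in (\ref{known}) follows from Pascal's rule.

\end{document}
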